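\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}

\newtheorem{theorem*}{Theorem}
\newtheorem{corollary*}[theorem*]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hpsi}{\widehat\psi}

\begin{document}

\title{Autonomous maps, entropy and quasimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the disc or the sphere. We prove that every homogeneous quasimorphism on $\Ham(S)$ which vanishes on autonomous diffeomorphisms vanishes on all diffeomorphisms of zero topological entropy. No continuity is assumed.

More precisely, we show that every such quasimorphism is a pointwise limit of quasimorphisms of Gambaudo--Ghys type, each of which is bounded by a multiple of the entropy. As a consequence, the $k$-th power of an entropy-zero diffeomorphism is a product of $o(k)$ autonomous diffeomorphisms and commutators.
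\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be a compact oriented surface with an area form, and let $\Ham(S)$ be its group of Hamiltonian diffeomorphisms. They are of class $C^\infty$ and equal to the identity near the boundary. We write $h(f)$ for the topological entropy of $f$. A diffeomorphism is \emph{autonomous} if it is the time-one map of a time-independent Hamiltonian. Autonomous diffeomorphisms generate $\Ham(S)$ and have zero entropy \cite{Young}. The entropy-zero diffeomorphisms form a much larger class, which is not even contained in the $C^0$-closure of the autonomous ones \cite{BKh}.

Recall that a real function $\psi$ on a group is a \emph{quasimorphism} if its defect
$$D_\psi=\sup_{a,b}|\psi(ab)-\psi(a)-\psi(b)|$$
is finite. It is \emph{homogeneous} if $\psi(a^k)=k\psi(a)$ for all $k\in\mathbf Z$. A homogeneous quasimorphism is invariant under conjugation and additive on commuting elements, see \cite{Calegari}.

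Brandenbursky and Marcinkowski \cite{BM} constructed an infinite dimensional space of homogeneous quasimorphisms on $\Ham(S)$ that are bounded by multiples of the entropy. They deduced that the entropy norm, the word norm defined by the entropy-zero diffeomorphisms, is unbounded. They asked whether it is equivalent to the autonomous norm; the question is repeated in \cite{BKh}. They also pointed out a way to tell the two norms apart: find a homogeneous quasimorphism which vanishes on the autonomous diffeomorphisms but not on all those of zero entropy. Our main result says that on the disc and the sphere there is no such quasimorphism.

\begin{theorem*}\label{T:vanish}
Let $S=D^2$ or $S=S^2$. A homogeneous quasimorphism on $\Ham(S)$ that vanishes on all autonomous diffeomorphisms vanishes on every diffeomorphism of zero topological entropy.
\end{theorem*}

Thus any invariant of this kind, whatever its origin, certifies positive entropy as soon as it is non-zero. Equivalently, the values of an arbitrary homogeneous quasimorphism on entropy-zero maps are determined by its values on autonomous ones. Theorem \ref{T:vanish} follows from a description of all the quasimorphisms in question.

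\begin{theorem*}\label{T:limit}
Let $S=D^2$ or $S=S^2$, and let $\psi$ be a homogeneous quasimorphism on $\Ham(S)$ that vanishes on all autonomous diffeomorphisms. Then there are homogeneous quasimorphisms $\Psi_n$ such that for every $f\in\Ham(S)$
$$\lim_{n\to\infty}\Psi_n(f)=\psi(f),\qquad |\Psi_n(f)|\le C_nD_\psi\,h(f),\qquad D_{\Psi_n}\le CD_\psi .$$
Here $C$ is an absolute constant and $C_n$ depends only on $n$.
\end{theorem*}

By duality we obtain a statement about factorizations.

\begin{corollary*}\label{C:stable}
Let $S=D^2$ or $S=S^2$, and let $f\in\Ham(S)$ have zero entropy. Then $f^k$ is a product of $o(k)$ autonomous diffeomorphisms and commutators. If $S=D^2$ is embedded in a surface $S'$ of more than twice its area, then the autonomous norm of $f^k$ in $\Ham(S')$ is $o(k)$.
\end{corollary*}

The quasimorphism $\Psi_n$ is obtained from $\psi$ as follows. We follow $n$ random points under $f$, move almost all of the area to these points, evaluate $\psi$, and average. This is the construction of Gambaudo and Ghys \cite{GG}, in the isotopy-free form of \cite{BM}, except that our cocycle takes values in diffeomorphisms rather than in mapping classes. In the first part of the paper we bound $\Psi_n$ by the entropy. In the second part we show that $\Psi_n$ converges to $\psi$. The main step there is to approximate a diffeomorphism, up to an error of bounded autonomous norm, by one that permutes the cells of a fine decomposition.

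\begin{remark*}
Earlier entropy bounds of this type concern particular invariants: the braid cocycle of Gambaudo and P\'ecou \cite{GP}, the quasimorphisms of \cite{BM}, the two-cochains of \cite{Br}, and the Hofer displacement of equators, see \cite[Section 8.2]{PS}. Several of our tools have precursors. Lemma \ref{L:area} is a weighted form of the displacement argument of Burago, Ivanov and Polterovich \cite{BIP}. Edtmair \cite{Ed} proved the analogue of Lemma \ref{L:local} for commutator length. Proposition \ref{P:log} is modelled on a theorem of Dynnikov and Wiest \cite{DW} about isotopy classes, while graphs of actual curves appear in \cite{BHW,JW}. Khanevsky \cite{Kh} glued discs into punctures in order to study quasimorphisms, and approximation by permutations goes back to Lax \cite{Lax}.
\end{remark*}

\section{The autonomous norm}\label{S:norm}

\subsection{Conventions}
We work on the round sphere $S^2$, with area form $\omega$ of total area one, and write $|A|$ for the area of $A$. In the \emph{sphere case} we put $G=\Ham(S^2)$. In the \emph{disc case} we identify the interior of $D^2$ with $S^2\setminus\{p\}$. We then let $G$ be the group of area-preserving diffeomorphisms of $S^2$ that coincide near $p$ with a rotation about $p$. It contains $\Ham(D^2)$. In the disc case, auxiliary discs and annuli avoid $p$ unless they are centred at it.

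Let $\nu$ be the word norm on $G$ defined by the time-one maps of flows in $G$. For an open disc $V$, let $\nu_V$ be the autonomous norm on the group $\Ham(V)$ of compactly supported area-preserving diffeomorphisms. These norms are finite by Banyaga's theorem \cite{Ban}, see \cite{BK}. They do not change when the area form is multiplied by a constant. Maps supported in disjoint discs can be factored simultaneously, so the norm of their product is at most the largest of their norms in those discs.

A \emph{twist} is an area-preserving map that is supported in an annulus and preserves each leaf of a foliation of that annulus by circles. In action-angle coordinates it rotates each circle. It is autonomous: extend its Hamiltonian over each complementary disc by a generator of a whole number of turns.

From now on $\psi$ is as in Theorem \ref{T:limit}, with $D_\psi\le1$. In the disc case we extend it to $G$ by $\psi(g)=\psi(gr)$. Here $r$ rotates the circles about $p$, is supported in a disc on which $g$ is a rotation, and undoes that rotation near $p$. The map $r$ commutes with $g$, and two choices differ by a twist. Hence the extension is well defined and homogeneous, has the same defect, and vanishes on autonomous maps. In particular
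$$|\psi(f)-\psi(g)|\le 2\nu(f^{-1}g).$$

Suppose that $g$ preserves another area form $\omega'$ of total area one and, in the disc case, is the identity near $p$. We put
$$\psi(g;\omega')=\psi(\mu^{-1}g\mu),\qquad\text{where }\mu^*\omega'=\omega,$$
and $\mu(p)=p$ in the disc case. This does not depend on $\mu$, because an area-preserving diffeomorphism of $S^2\setminus\{p\}$ agrees on any compact set with a compactly supported one.

The letter $C$ stands for absolute constants, and $C_n$ for constants depending only on $n$. Unless stated otherwise, ``close'' refers to the $C^\infty$-topology.

\subsection{Three estimates}

\begin{lemma}\label{L:local}
Let $V$ be an open disc or the sphere, and let $F\subset V$ be compact. Every area-preserving diffeomorphism that is supported in $F$ and is close enough to the identity satisfies $\nu_V\le C$.
\end{lemma}

\begin{proof}
First let $F$ be a closed disc of half the area of $V$. The area-preserving maps supported in $F$ form a Polish group, which is the union of the analytic sets $\{\nu_V\le m\}$. One of these sets is not meagre. By the theorem of Pettis \cite[Theorem 9.9]{Kechris}, the set $\{\nu_V\le 2m\}$ contains a neighbourhood of the identity.

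In general we may assume that $F$ is a closed disc or the sphere. Cover it by at most $C$ families of small discs, so that within each family the concentric discs of twice the area are disjoint and lie in $V$. Cutting off a generating function, we write a map close to the identity as a product of maps close to the identity, one supported in each family. Now apply the first case.
\end{proof}

\begin{lemma}\label{L:area}
Let $W$ be an open disc or the sphere, let $V_1,\dots,V_r\subset W$ be disjoint open discs, and let $g_i\in\Ham(V_i)$. Then
$$\nu_W(g_1\cdots g_r)\le C\Big(1+\sum_i\frac{|V_i|}{|W|}\,\nu_{V_i}(g_i)\Big).$$
\end{lemma}

\begin{proof}
Put $N_i=\nu_{V_i}(g_i)$, and let $M$ be the least integer greater than $4\sum_i N_i|V_i|/|W|$. The product of the $g_i$ with $N_i\le M$ has norm at most $M$. Write each remaining $g_i$ as a product of $M$ factors of norm at most $m_i=\lceil N_i/M\rceil$. For these indices $\sum(m_i+1)|V_i|<|W|$. So, after shrinking the $V_i$ slightly, we can enlarge them to disjoint discs $W_i$ with $|W_i|>(m_i+1)|V_i|$.

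It suffices to show that a product $a=a_1\cdots a_m$ of $m=m_i$ autonomous maps of $V_i$ has norm at most $3$ in $W_i$. Choose an autonomous $s\in\Ham(W_i)$ such that the discs $s^j(V_i)$, $0\le j\le m$, are disjoint. Put $b_j=a_{j+1}\cdots a_m$ and $u=\prod_{j=0}^{m-1}s^jb_js^{-j}$. Then
$$a\cdot u^{-1}su\cdot s^{-1}=\prod_{j=1}^m s^j(b_j^{-1}a_jb_j)s^{-j},$$
and the right-hand side is autonomous.
\end{proof}

\begin{lemma}\label{L:nested}
Let $V_0\supset V_1\supset\cdots$ be open discs with $|V_j|=e^{-j}|V_0|$, and let $g_j\in\Ham(V_j)$ satisfy $\nu_{V_j}(g_j)\le c$. Then $\nu_{V_0}(g_t\cdots g_0)\le C(1+c)$ for all $t$.
\end{lemma}

\begin{proof}
Let $y_j=\nu_{V_j}(g_t\cdots g_j)$, with $y_j=0$ for $j>t$. Lemma \ref{L:area} gives $y_j\le \ell c+C(1+e^{-\ell}y_{j+\ell})$. Fix $\ell$ with $Ce^{-\ell}\le\frac12$ and use descending induction.
\end{proof}

\section{The graph of stars}\label{S:stars}

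Fix points $z_1,\dots,z_n$, where $n\ge3$. The set $Z$ of \emph{marked points} consists of these points and, in the disc case, of $p$. Its \emph{centre} is $z_1$ in the sphere case and $p$ in the disc case. Let $\Sigma$ be the compact surface obtained by replacing each marked point by its circle of directions. Diffeomorphisms of $S^2$ fixing the marked points act on $\Sigma$.

A \emph{star} is a system of disjoint arcs in $\Sigma$, called \emph{legs}, that are transverse to $\partial\Sigma$ and join the central circle to the other boundary circles, one leg for each. We require the legs to have a prescribed cyclic order at the centre. Stars are actual arcs, not isotopy classes, and any two of them are diffeomorphic.

Two stars differ by a \emph{move of length $k$} if they coincide outside an annulus, and each of them crosses this annulus in $k$ arcs transverse to one and the same foliation by circles. The annulus may be a collar of a boundary circle. Let $\mathbf d$ be the resulting path metric on the set of stars. It is invariant under diffeomorphisms of $\Sigma$ that preserve the orientation and each boundary circle.

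Suppose that one leg is changed inside a rectangle which misses the rest of the star, and that the old and new arcs are graphs over the same side. This \emph{rectangle move} is a move of length one. Indeed, the transversals of the rectangle can be closed up to nested circles around the tip of the leg.

Let $\tau\subset S^2$ be a connected graph containing $Z$. Every neighbourhood of $\tau$ contains a star that runs along each edge, and around each marked point, at most $C_n$ times. To see this, pass to a minimal subtree containing $Z$. There are finitely many types of such trees, and it is enough to choose one star for each type. We say that this star \emph{follows} $\tau$. When we count crossings, the curves are always assumed to be transverse and to have different directions at the marked points.

\begin{lemma}\label{L:bounded}
Two stars that cross each other at most $k$ times are at distance at most $C(k,n)$. The same holds for two stars that each cross a connected graph $\tau\supset Z$ at most $k$ times.
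\end{lemma}

\begin{proof}
A Dehn twist changes a star by a move. A $C^1$-small isotopy changes it by finitely many rectangle moves and moves in collars. Hence $\mathbf d$ is finite. Up to diffeomorphism there are only finitely many pairs of stars with at most $k$ crossings, which gives the first assertion. For the second, compare both stars with one that follows $\tau$ closely.
\end{proof}

\begin{proposition}\label{P:log}
If stars $\alpha$ and $\beta$ cross $I$ times, then $\mathbf d(\alpha,\beta)\le C_n\log(2+I)$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:bounded} it suffices to prove the following: if $I$ is large, then some star at bounded distance from $\alpha$ crosses $\beta$ at most $\kappa I$ times, where $\kappa<1$ depends only on $n$. Suppose that this fails. Then there are a star $\alpha$ and stars $\beta_j$ crossing it $I_j\to\infty$ times, such that no star within distance $j$ of $\alpha$ crosses $\beta_j$ fewer than $(1-1/j)I_j$ times.

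\textbf{Step 1.} Cutting along $\alpha$ gives a polygon in which every leg appears as two sides, and $\beta_j$ becomes a family of chords. Call a chord a \emph{return} if both of its ends lie on the same side. Pushing a leg across the outermost returns of one side is a rectangle move, and it removes the ends of all returns of that side. Hence there are $o(I_j)$ returns. Apart from the returns and at most $2n$ chords that end on $\partial\Sigma$, the chords form parallel families, one for each pair of sides.

Give each crossing the weight $1/I_j$ and pass to a subsequence. In the limit the legs become intervals of total length one, and the families become bands that pair subintervals isometrically. This is a measured foliation. By the structure theorem for such foliations \cite{FLP}, the legs split into finitely many intervals of two kinds. An interval of the first kind crosses a cylinder of closed leaves. An interval of the second kind lies in a component in which every regular leaf is dense.

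\textbf{Step 2.} Fix a small $\varepsilon>0$. In each cylinder choose a slightly narrower closed cylinder $A$, and one subinterval $J$ of $\alpha$ that crosses $A$. We now reroute $\alpha$. The ends of an interval of the second kind can be joined by a leaf segment and two short subintervals. The ends of an interval of the first kind can be joined by $J$, two segments of closed leaves outside $A$, and short subintervals. We obtain a connected graph $\tau\supset Z$ that meets each $A$ only in $J$. It consists of the intervals $J$, finitely many leaf segments, and subintervals of total length less than $\varepsilon$.

For large $j$ we copy $\tau$ and the cylinders $A$ into the surface containing $\beta_j$, keeping their names. To copy a leaf segment, run parallel to the chords of $\beta_j$, and slide past $o(I_j)$ crossings along a leg at each of its finitely many passages through $\alpha$. Outside the intervals $J$, the copy of $\tau$ crosses $\beta_j$ at most $(\varepsilon+o(1))I_j$ times. Let $\alpha'$ be a star following it. The number of crossings of $\alpha'$ with $\alpha$ is bounded independently of $j$, and so is $\mathbf d(\alpha,\alpha')$.

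\textbf{Step 3.} We replace each $J$ by a spiral. Through all but $o(I_j)$ of the points $y\in J\cap\beta_j$, the curve $\beta_j$ runs once around $A$ and back to $J$ in both directions. The resulting partial return map preserves the order of $J$. It has no fixed point, because $\beta_j$ contains no closed curve. So at such a point $y$ one of the two directions leads to a higher point $y'$ of $J$.

Start at the bottom of $J$ and move upwards. On arriving just below such a point $y$, run parallel to $\beta_j$ to just below $y'$. At any other point of $J\cap\beta_j$, cross $\beta_j$ and continue along $J$. This gives an embedded arc $J'$ across $A$ with $o(I_j)$ crossings. It consists of segments of $J$ and of full turns, met in increasing order along $J$. Cutting along $J$ shows that $(A,J,J')$ is diffeomorphic to a standard annulus with a radius and a graph over that radius. Thus a diffeomorphism that preserves a foliation of $A$ by circles carries $J$ to $J'$.

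Apply these diffeomorphisms to $\alpha'$. This is one move of length at most $C_n$ for each cylinder. The resulting star is at bounded distance from $\alpha$ and crosses $\beta_j$ at most $C_n(\varepsilon+o(1))I_j$ times. For small $\varepsilon$ this is a contradiction.
\end{proof}

\section{Quasimorphisms of Gambaudo--Ghys type}\label{S:GG}

\subsection{Moving the area to the marked points}
Let $G_Z\subset G$ be the subgroup fixing each marked point, and let $H\subset G_Z$ consist of the maps equal to the identity near $Z$. An element of $H$ is \emph{elementary} if it is a product of maps with disjoint supports, each of which is a twist or is supported in a closed disc disjoint from $Z$. Fix a star $\alpha_0$ whose legs are straight near $Z$. A star is \emph{standard} if it agrees with $\alpha_0$ near $Z$.

\begin{lemma}\label{L:realize}
Let $g\in H$. Then $g$ is a product of at most $C_n(1+\mathbf d(\alpha_0,g\alpha_0))$ elementary maps.
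\end{lemma}

\begin{proof}
Suppose first that $g\alpha_0=\alpha_0$. The germ of $g$ along a leg is the end of a Hamiltonian isotopy of germs that preserve the leg. After a cut-off, it extends to a map supported in a thin disc around the leg. What remains of $g$ is supported in the complement of $\alpha_0$, which is a disc. So $g$ is a product of two elementary maps.

Next, suppose that two standard stars differ by a move of length $k$. We may take the annulus to be disjoint from $\partial\Sigma$. A twist in it carries the first of the $k$ old arcs exactly to the first new arc. The other old and new arcs are then graphs in the complementary strip. Move each old arc to the right of both of its positions, starting with the rightmost arc. Then move each to its new position, starting with the leftmost. These are rectangle moves, so each is realized by a twist. Thus at most $2k$ twists carry one star to the other.

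Finally, take a path of moves from $\alpha_0$ to $g\alpha_0$. Make every star on it standard by changing it in very small collars, keeping the legs transverse to the round circles. Near $\partial\Sigma$, any foliation of a collar can be interpolated to the round one without losing transversality to finitely many given legs. Hence a move of length $k$ is replaced by moves between standard stars of total length at most $k+C_n$.
\end{proof}

For $g\in H$, let $\sigma$ be a sum of bump forms of mass $1/n$ around $z_1,\dots,z_n$, supported in discs on which $g$ is the identity. By Moser's theorem the number $\psi(g;\delta\omega+(1-\delta)\sigma)$ does not depend on the choice of $\sigma$. It is bounded in $\delta\in(0,1]$, since by Lemma \ref{L:realize} the map $g$ is a product of finitely many maps that are autonomous for all these forms. Fix a non-principal ultrafilter on $\mathbf N$ and take the limit along it:
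\begin{equation}\label{E:hat}
\hpsi(g)=\lim_j\,\psi\big(g;\,e^{-j}\omega+(1-e^{-j})\sigma\big).
\end{equation}
This is a homogeneous quasimorphism on $H$ of defect at most one. It vanishes on twists. If $g$ is supported in a disc disjoint from $Z$, the area of this disc tends to zero in \eqref{E:hat}, so $|\hpsi(g)|\le C$ by Lemma \ref{L:area}. The same applies to the powers of $g$, so $\hpsi(g)=0$. Therefore $\hpsi$ vanishes on all elementary maps.

\begin{lemma}\label{L:extend}
The function $\hpsi$ extends to a continuous homogeneous quasimorphism on $G_Z$ of defect at most $C$, and
\begin{equation}\label{E:dist}
|\hpsi(g)|\le C_n(1+\mathbf d(\alpha_0,g\alpha_0)).
\end{equation}
\end{lemma}

\begin{proof}
At each $z\in Z$ choose one leg $\rho_z$ of $\alpha_0$. Call $g,g'\in G_Z$ \emph{adjacent} if the following holds. They coincide outside disjoint discs $B_z$ centred at the marked points, $\rho_z\cap B_z$ is a radius, and the collar $g(B_z)$ has a foliation by circles transverse to both $g(\rho_z)$ and $g'(\rho_z)$. Adjacency is invariant under left multiplication. Adjacent elements of $H$ differ by at most three elementary maps. Indeed, one twist in each collar matches the two arcs, and the first paragraph of the proof of Lemma \ref{L:realize} then applies inside each $B_z$.

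Every $g\in G_Z$ has a \emph{truncation}. By this we mean a map $g'\in H$ that equals $g$ outside arbitrarily small discs about $Z$, such that inside them the legs of $g'\alpha_0$ are transverse to the round circles. To construct it, write $Dg(z)$ as a product of matrices close to the identity. Remove these factors one at a time, and then the nonlinear part, by $C^1$-small area-preserving maps supported in rapidly decreasing discs. Such maps are obtained by cutting off generating functions.

A truncation of $g$ is adjacent to $g$. Sufficiently fine truncations of adjacent maps are adjacent, by the interpolation of foliations used above. So if two elements of $H$ are joined by a chain of $k$ adjacencies in $G_Z$, they differ by at most $3k$ elementary maps. Choose a truncation $g'$ for every $g$, and put $\hpsi(g)=\hpsi(g')$. Another choice changes this by at most $C$. If the truncation of $g_1$ is much finer than that of $g_2$, then
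$$g_1'g_2',\qquad g_1g_2',\qquad g_1g_2,\qquad (g_1g_2)'$$
is a chain of adjacencies. Hence $\hpsi$ is a quasimorphism of defect at most $C$. We replace it by its homogenization, which does not change it on $H$.

Since $\mathbf d(g\alpha_0,g'\alpha_0)\le C_n$, Lemma \ref{L:realize} gives \eqref{E:dist}. In particular $\hpsi$ is bounded near the identity. If $g_1$ is close enough to $g$, then $g_1^k$ is close to $g^k$, so $k|\hpsi(g_1)-\hpsi(g)|\le C_n$. This proves continuity.
\end{proof}

\subsection{The cocycle}
Let $X_n$ be the space of ordered configurations $x=(x_1,\dots,x_n)$, with the product measure. We regard $x$, together with $p$ in the disc case, as a set of marked points. Send its centre to infinity by a M\"obius map, and draw parallel rays in direction $\theta$ from the other points. This gives a tree $\tau_x^\theta$ made of circular arcs, which is embedded for all but finitely many $\theta$. Two such trees cross at most $C_n$ times.

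Choose $h_x\in G$ so that $h_x(z_i)=x_i$ and $h_x\alpha_0$ crosses some $\tau_x^\theta$ at most $C_n$ times. This is possible because $H$ acts transitively on standard stars, as the proof of Lemma \ref{L:realize} shows. A choice for $x$ extends continuously to nearby configurations, so we may take $x\mapsto h_x$ to be Borel. Put
$$\gamma(f,x)=h_{f(x)}^{-1}\,f\,h_x\in G_Z .$$
Then $\gamma(fg,x)=\gamma(f,g(x))\gamma(g,x)$.

We use Kozlovski's formula \cite{Koz}. For an area-preserving $C^\infty$ diffeomorphism of a closed surface it reads
\begin{equation}\label{E:Koz}
h(f)=\lim_{k\to\infty}\frac1k\log\int\|Df^k\|\,\omega .
\end{equation}

\begin{lemma}\label{L:entropy}
For $f\in G$ the function $\hpsi(\gamma(f,\cdot))$ is integrable. For every measurable $B\subset X_n$,
$$\limsup_{k\to\infty}\frac1k\int_B|\hpsi(\gamma(f^k,x))|\,dx\le C_n\vol(B)\,h(f).$$
\end{lemma}

\begin{proof}
Let $y=f^k(x)$, and let $I_k(x)$ be the average over $\theta$ and $\theta'$ of the number of crossings of $f^k(\tau_x^\theta)$ with $\tau_y^{\theta'}$. Choose directions for which this number is at most $I_k(x)$, and take stars that follow the two trees closely. Lemma \ref{L:bounded}, Proposition \ref{P:log} and \eqref{E:dist} give
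$$|\hpsi(\gamma(f^k,x))|\le C_n\log(2+I_k(x)).$$
By Jensen's inequality and \eqref{E:Koz}, it suffices to prove that
\begin{equation}\label{E:Crofton}
\int_{X_n}I_k(x)\,dx\le c\,k\int\|Df^k\|\,\omega,
\end{equation}
where $c$ depends only on $n$ and $f$.

Let $a_x(w)$ be the sum of $1/\dist(w,q)$ over the marked points $q$ of $x$. Let $y_c$ be the centre of $y$. Up to a constant factor, the average number of crossings of a curve with $\tau_y^{\theta'}$ is the sum over $i$ of the variation of $\arg\frac{w-y_i}{w-y_c}$ along the curve. It is therefore at most $C_n$ times the integral of $a_y$ along the curve. For a short curve it is also at most $C_n$ times one plus the total curvature. By the same formula, the average over $\theta$ of arc length on $\tau_x^\theta$ has density at most $C_na_x$.

The $C^2$-norms of $f^{\pm k}$ grow at most exponentially. So for $r=e^{-ck}$ the map $f^k$ sends circular arcs inside the discs $B(x_i,r)$ to short curves of bounded total curvature. These arcs contribute at most $C_n$ to $I_k(x)$. In the disc case the same holds for the arcs inside a fixed disc about $p$ on which $f$ is a rotation. With $\Omega_x$ the complement of all these discs, we get
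$$I_k(x)\le C_n+C_n\int_{\Omega_x}\|Df^k(w)\|\,a_x(w)\,a_y(f^kw)\,\omega .$$
Fix $w$ and integrate over those $x$ for which $w\in\Omega_x$. Both $\dist(w,x_i)$ and $\dist(f^kw,y_i)$ are at least $e^{-O(k)}$, and $f^k$ preserves the measure. Hence the integrals of $a_x(w)^2$ and of $a_y(f^kw)^2$ are $O(k)$, uniformly in $w$. The Cauchy--Schwarz inequality gives \eqref{E:Crofton}.
\end{proof}

\subsection{Definition of $\Psi_n$}
By the cocycle identity and the invariance of the measure, $f\mapsto\int\hpsi(\gamma(f,x))\,dx$ is a quasimorphism of defect at most $C$. Let
$$\Psi_n(f)=\lim_{k\to\infty}\frac1k\int_{X_n}\hpsi(\gamma(f^k,x))\,dx$$
be its homogenization. By Lemma \ref{L:entropy},
\begin{equation}\label{E:Psi}
D_{\Psi_n}\le C,\qquad |\Psi_n(f)|\le C_nh(f).
\end{equation}
In particular $\Psi_n$ vanishes on autonomous maps. Hence
\begin{equation}\label{E:Lip}
|\Psi_n(f)-\Psi_n(g)|\le C\nu(f^{-1}g),
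\end{equation}
with a constant that does not depend on $n$.

\section{Approximation by permutations}\label{S:perm}

In this section we approximate a diffeomorphism by maps $T_t$ that permute finitely many cells. The cells are separated by channels, whose area is of order $e^{-t}$. We need the error to stay bounded as $t\to\infty$, and also when the areas of the cells are changed slightly.

\subsection{Skeleta}
A \emph{skeleton} is a compact connected set $K\subset S^2$ with finitely many complementary components, called \emph{faces}, together with a vector field $X$ defined near $K$. We require that $\mathcal L_X\omega=-\omega$, and that $K$ be invariant and asymptotically stable under the flow $\phi^s$ of $X$. In the disc case we require $p\in K$. The notation $K\subset K'$ includes the condition that the two fields agree near $K$.

A face $U$ is an open disc. Flowing a transverse circle forward, we obtain coordinates $(\vartheta,u)\in\mathbf R/\mathbf Z\times(0,u_0)$ on the end of $U$, in which $\omega=d\vartheta\wedge du$ and $X=-u\partial_u$. This is also the end of the round disc of area $a=|U|$, with $u=a-\pi|w|^2$. A \emph{sector} is a subset of an end given by an interval of $\vartheta$ and small $u$.

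An area-preserving map between ends that respects the fields is the cotangent lift of a circle diffeomorphism. With Moser's theorem this gives the following \emph{extension principle}. Such a map, given on one or two disjoint sectors of faces of equal area, extends to an area-preserving diffeomorphism of the faces that respects the fields on the ends.

A \emph{graph skeleton} is a connected graph with a field $X$ of the following kind. Near each vertex $X=-\frac12(x\partial_x+y\partial_y)$, in Darboux coordinates in which the edges are rays. Each edge is invariant and contains exactly one further zero. Near this zero $X=x\partial_x-2y\partial_y$, and the edge is $\{y=0\}$. Given the Darboux coordinates at the vertices, such a field exists: glue primitives of the area form that vanish on the edges by a partition of unity.

Our model face is the rectangle $R_a=(0,a)\times(-\frac12,\frac12)$. Fix a function $v(y)$ that equals $y$ near $0$, equals $\pm\frac12-y$ near $\pm\frac12$, and has no other zeros. Near the vertical segment $\{x=c\}$ we use the field
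$$v(y)\partial_y-(1+v'(y))(x-c)\partial_x ,$$
and near the horizontal sides we use $v(y)\partial_y$. These fields agree on the overlaps, and the model is invariant under horizontal translations.

A \emph{chart} of a face $U$ is an area-preserving diffeomorphism $\theta\colon R_a\to U$ that respects the fields near the ends. Given a chart, we may add to $K$ the images of finitely many vertical segments, with their fields. We call them \emph{vertical cuts}. The result is a skeleton, and its new faces inherit charts.

\subsection{Scaled families}
A family $(e_t)$ of area-preserving diffeomorphisms of $S^2$, defined for large real $t$, is \emph{scaled from $K$ to $K'$} if the following two conditions hold.
\begin{enumerate}
\item Outside any neighbourhood of $K$ it is eventually constant. The limit $e_\infty\colon S^2\setminus K\to S^2\setminus K'$ is a diffeomorphism that respects the fields near $K$.
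\item On some neighbourhood of $K$ we have $e_{t+s}\phi^s=\phi'^{\,s}e_t$ for $s\ge0$ and large $t$.
\end{enumerate}
Products and inverses of scaled families are scaled. If $K\subset K_1$, the same family is also scaled from $K_1$ to $K'\cup e_\infty(K_1\setminus K)$, equipped with the transported field. Indeed, condition (2) is unchanged near $K$, and elsewhere $e_t=e_\infty$ for large $t$. We use this \emph{refinement} freely.

We now construct the basic examples. Let $K\subset K'$ be skeleta such that $K'\setminus K$ lies in one face $U$ of $K$ and does not separate it. We allow $K'=K$. Let $\theta$ and $\theta'$ be charts of $U$ and $U\setminus K'$ that coincide on a sector.

Identify $R_a$ with the round disc, respecting the fields on the end. We do this so that the sector contains a \emph{keyhole}, that is, the union of a small central disc and a narrow angle. Push the field $-u\partial_u$ forward by $\theta$ and by $\theta'$. We obtain two fields on $U$ minus a point; the second extends smoothly over $K'\setminus K$. They agree near $K$ and on the image of the keyhole. Let $\phi_0^t$ and $\phi_1^t$ be their flows. Define $b_t$ to be the identity outside $U$, and put
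$$b_t=\theta'\theta^{-1}\ \text{ on }\theta\{u\ge ae^{-t}\},\qquad b_t=\phi_1^t\phi_0^{-t}\ \text{ on the rest of }U .$$
The two formulas agree near the dividing circle. The family $(b_t)$ is area-preserving and scaled from $K$ to $K'$, and $b_\infty=\theta'\theta^{-1}$ on $U$. Each $b_t$ is compactly supported in the disc $V$ obtained by removing from $U$ the image of a slightly smaller closed keyhole. We call $(b_t)$ a \emph{basic family}, and $1+\nu_V(b_1)$ its \emph{cost}.

\begin{lemma}\label{L:basic}
If a basic family has cost $c$, then $\nu_V(b_t)\le Cc$ for all $t\in\mathbf N$.
\end{lemma}

\begin{proof}
The disc $V$ is forward invariant under $\phi_1$. So the discs $V_j=\phi_1^j(V)$ are nested, and $|V_j|=e^{-j}|V|$. We have $b_{j+1}=(\phi_1^jb_1\phi_1^{-j})\,b_j$. The first factor is supported in $V_j$ and has norm $\nu_V(b_1)$ there. Apply Lemma \ref{L:nested}.
\end{proof}

Next we allow the area form to vary. Let $\omega'$ be close to $\omega$, of total area one, and in the disc case equal to $\omega$ near $p$. Choose a diffeomorphism $m'$ close to the identity with $m'^*\omega'=\omega$; in the disc case it is the identity near $p$. If $g$ carries $\omega'$ to another such form $\omega''$, we put $[g]=m''^{-1}gm'\in G$.

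\begin{lemma}\label{L:robust}
Let $\Gamma\subset K$ be skeleta. Let $(e_t)$ be scaled from $K$, and suppose that on each face $Q$ of $\Gamma$ it is a product of basic families supported in $Q$, of total cost $c_Q$. Let $F\subset S^2\setminus K$ be compact. Then for all $\omega'$ close enough to $\omega$ and equal to it outside $F$, and all sufficiently large integers $t$,
$$\nu([e_t])\le C\Big(1+\sum_Q|Q|\,c_Q\Big).$$
The two thresholds do not depend on each other.
\end{lemma}

\begin{proof}
Consider one basic factor $b_t$, acting in a face $U$. For large $t$, the form on which it acts does not depend on $t$, and inside $U$ it differs from $\omega$ only on a fixed compact set. A diffeomorphism $w$, close to the identity and compactly supported in $U$, moves this difference into the central disc of the keyhole. That is, the form equals $w_*\widetilde\omega$, where $\widetilde\omega=\omega$ on $V$. The map $b_t$ preserves $\widetilde\omega$, and Lemma \ref{L:basic} bounds its norm for this form. For large $t$ we have
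$$b_t=w'\,b_t\,w^{-1},\qquad w'=b_\infty wb_\infty^{-1},$$
where $w'$ is close to the identity and does not depend on $t$.

So on $Q$ the map $e_t$ is a product of two kinds of factors. Those of the first kind preserve forms close to $\omega$, and their norms add up to at most $Cc_Q$. Those of the second kind are close to the identity, are compactly supported in $Q$, and number at most $2c_Q$. All the forms involved give $Q$ the same area. Identify them with a single form by maps close to the identity and compactly supported in $Q$. By Lemma \ref{L:local} the resulting map of $Q$ has norm at most $Cc_Q$. Lemma \ref{L:area}, and Lemma \ref{L:local} once more, finish the proof.
\end{proof}

\subsection{Straightening a face}

\begin{lemma}\label{L:straight}
Let $K\subset K^+$ be graph skeleta. Let $U$ be a face of $K$ with a chart $\theta$, and let $P_1,\dots,P_r$ be the faces of $K^+$ in $U$, with charts $\theta_1,\dots,\theta_r$. Then there are $r-1$ vertical cuts of $U$ and a product of basic families supported in $U$ with the following properties. It is scaled from $K$ with these cuts to $K\cup(K^+\cap U)$, and its limit carries the inherited charts to the charts $\theta_i$, in some order.

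The total cost can be chosen to be locally bounded as a function of the data.
\end{lemma}

The data are the graphs, their fields and Darboux coordinates, and the charts, with the $C^\infty$-topology. When they vary, the neighbourhoods on which the fields are defined and respected are kept of uniform size.

\begin{proof}
Choose a spanning tree in the adjacency graph of the faces $P_i$, and delete from $K^+\cap U$ the $r-1$ open edges dual to it. What remains, together with $K$, is a graph skeleton $K'$ with a single face $U'$ in $U$.

For any chart $\theta'$ of $U'$ there is a product of two basic families from $K$ to $K'$ with limit $\theta'\theta^{-1}$. To see this, take a narrow sector whose image under $\theta'$ stays near $K$, where the two fields agree. By the extension principle, some chart of $U$ agrees with $\theta'$ on this sector and with $\theta$ on another. This settles the case $r=1$.

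Let $r>1$, and let $\ell$ be one of the deleted edges. It divides $U'$ into two faces $U_1$ and $U_2$. We choose $\theta'$ so that $\ell$, with its field, is the vertical cut at $x=|U_1|$. The two fields have the same normal form at their saddles, and the flows extend this identification along the cut. At its two ends we get maps of sectors, which extend to the whole end of the face. The two remaining discs have the right areas, so Moser's theorem completes the chart.

By refinement, the family constructed above is scaled from $K$ with one vertical cut to $K'\cup\ell$. Now apply induction to $U_1$ and $U_2$, with the charts inherited from $\theta'$, and compose.

The choices made were a spanning tree, finitely many sectors and keyholes, extensions of circle diffeomorphisms, and Moser isotopies. For nearby data we keep the tree and make the other choices continuously. Then the number of basic families is constant, and each map $b_1$ varies continuously, with support in a fixed compact subset of its disc $V$. By Lemma \ref{L:local} the cost is locally bounded.
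\end{proof}

\subsection{The approximation}
Let
$$\lambda(f)=\inf_{k\ge1}\frac1k\int\log\|Df^k\|\,\omega$$
be the integral of the upper Lyapunov exponent of $f$.

\begin{proposition}\label{P:approx}
For every $L$ there is $\varepsilon(L)>0$ with the following property. Let $f\in G$ satisfy $\|Df\|\le L$ and $\lambda(f)<\varepsilon(L)$. Then there are a skeleton $K$ whose faces have equal areas, and a family $T_t\in G$ scaled from $K$ to itself, such that:
\begin{enumerate}
\item for some $q\ge1$ we have $T_\infty^q=\mathrm{id}$, and in the disc case $T_t^q$ is the identity near $p$;
\item for every compact $F\subset S^2\setminus K$, all $\omega'$ close enough to $\omega$ and equal to it outside $F$, and all sufficiently large integers $t$, we have $\nu(f^{-1}[T_t])\le C$.
\end{enumerate}
The constant $C$ is absolute. In particular it does not depend on $L$.
\end{proposition}

\begin{proof}
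We shall change $f$ three times by maps of bounded norm, without changing the notation. By the \emph{distortion} of $f$ we mean the ratio of the singular values of $Df$.

\textbf{Step 1: a metric.} Let $g_0$ be the round metric, and put
$$g_m=\sum_{|j|\le m}2^{-|j|}(f^j)^*g_0 .$$
The metrics $f^*g_m$ and $g_m$ differ by a factor of at most $2+L^2$. At almost every point where the Lyapunov exponent is less than $\frac12\log2$, the series converges as $m\to\infty$, and in the limit the factor is at most $2$. Take $m$ large, and rescale $g_m$ conformally so that its area form is $\omega$. In this metric the distortion of $f$ is at most $2+L^2$ everywhere, and at most $3$ outside a set of area less than $3\varepsilon$.

In the disc case the metric is round near $p$. We rotate the circles in a tiny disc about $p$, so that $f$ becomes the rotation by $2\pi/5$ near $p$. In both cases we then perturb $f$ so that all fixed points of $f^2$ are non-degenerate \cite{Rob}. Now the distortion is less than $4$ outside a closed set of area less than $4\varepsilon$. It is everywhere at most some $L'$ that depends only on $L$.

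\textbf{Step 2: a triangulation.} For small $\rho$, take a geodesic triangulation $\Gamma$ whose edges have length comparable to $\rho$ and whose angles are bounded below, with absolute constants. For instance, start from a maximal $\rho$-separated set and take a Delaunay triangulation. In the disc case $p$ is a vertex. We allow each vertex other than $p$ to move in a disc of radius $c\rho$, for a small absolute $c$. After rescaling by $1/\rho$, and up to errors that tend to zero with $\rho$, the metric is locally Euclidean and $f$ is locally affine.

Let $e,e',e''$ be edges such that $e$, $f(e')$ and $f^{-1}(e'')$ lie within distance $O(\rho)$ of each other. We impose three conditions, omitting the incidences that are forced at $p$:
\begin{itemize}
\item $e$ and $f(e')$ are not parallel;
\item no endpoint of one of them lies on the line spanned by the other;
\item the lines spanned by $e$, $f(e')$ and $f^{-1}(e'')$ are not concurrent.
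\end{itemize}
Each condition says that a polynomial of bounded degree in at most six vertices does not vanish.

These polynomials are not identically zero. This is clear when $e,e',e''$ have no common vertex. Common vertices occur only within $O(\rho)$ of a fixed point of $f^2$. Near a point of period two, only $e'$ and $e''$ can share vertices, and $e$ is free. At a fixed point of $f$ with derivative $A$, we have $\operatorname{tr}A\ne\pm2$. Put all the vertices on a generic line $\ell$. Then $\ell$ is not parallel to $A\ell$. The lines $\ell$, $A\ell$, $A^{-1}\ell$ have no common point $w$, for otherwise $\ell$ would contain both $w$ and $\frac12(Aw+A^{-1}w)=\frac12(\operatorname{tr}A)w$, and hence the origin. If some of the edges end at $p$, one varies their other endpoints instead.

Choose the vertices one after another. At each step require that the supremum of every polynomial, taken over the vertices not yet chosen, be at least $\kappa$ times its previous value. By the Remez inequality, the positions that violate this for one polynomial have relative area tending to zero with $\kappa$. So $\kappa$ can be chosen to depend only on the number of conditions that involve the vertex. This number is bounded in terms of the distortion nearby.

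Consequently $\Gamma$ is uniformly transverse to $f\Gamma$ and to $f^{-1}\Gamma$. Its vertices and its crossings with these graphs are uniformly separated at scale $\rho$.

\textbf{Step 3: skeleta.} By an arbitrarily small change at scale $\rho$, make the edges straight in a Darboux chart at each vertex. At each crossing $w\in\Gamma\cap f\Gamma$ choose a Darboux chart that straightens both edges, and use the pulled-back chart at $f^{-1}(w)$. Declare all these points to be vertices of $\Gamma$. Using these charts, make $\Gamma$ into a graph skeleton with field $X$. At $p$ we use the radial field.

Then $X$ and $f_*X$ agree near $\Gamma\cap f\Gamma$. So $K^+=\Gamma\cup f\Gamma$ and $K^-=f^{-1}K^+$ are graph skeleta, and both contain $\Gamma$. Choose charts for the faces of $\Gamma$ and of $K^+$. Give the faces of $K^-$ the charts transported by $f^{-1}$.

For each face $Q$ of $\Gamma$ we apply Lemma \ref{L:straight} twice, to $\Gamma\subset K^+$ and to $\Gamma\subset K^-$. Let $c_Q$ be the sum of the two costs. By Step 2 the rescaled graphs near $Q$ range over a compact family of non-degenerate pictures. The fields and charts can be chosen continuously near any one picture, so the rescaled data can be kept in a compact family as well. Hence $c_Q$ is bounded in terms of that family. There are three cases.
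\begin{itemize}
\item Boundedly many faces lie within $O(\rho)$ of the fixed points of $f^2$. For them $c_Q$ is bounded by a constant that depends on $f$ but not on $\rho$.
\item For all other faces $c_Q\le c(L')$.
\item If moreover the distortion is less than $4$ within $O(\rho)$ of $f^j(Q)$ for all $|j|\le C$, then $c_Q\le C$. As $\rho\to0$, the faces for which this fails have total area at most $C\varepsilon+o(1)$.
\end{itemize}
We choose $\varepsilon=\varepsilon(L)$ so that $\varepsilon c(L')\le1$, and then choose $\rho$ small. This gives
\begin{equation}\label{E:cost}
\sum_Q|Q|\,c_Q\le C .
\end{equation}

We may also assume that all faces $P$ of $K^+$ have rational area. Indeed, their areas satisfy the linear equations
$$\sum_P|P|=1,\qquad \sum_{P\subset Q}|P|=\sum_{P\subset f(Q)}|P|\quad\text{for every face $Q$ of $\Gamma$}.$$
Take a nearby rational solution, and realize it by a form $\omega_1$ that equals $\omega$ near $K^+$. The forms $\omega_1$ and $f^*\omega_1$ agree near $\Gamma$ and give each $Q$ the same area. So a perturbation of $f$ inside the faces $Q$ makes it preserve $\omega_1$. Finally, conjugate $\omega_1$ back to $\omega$. All these changes are arbitrarily small, so \eqref{E:cost} persists.

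\textbf{Step 4: the permutation.} Let $e_t^\pm$ be the product over all $Q$ of the families given by Lemma \ref{L:straight} for $K^\pm$. Put
$$T_t=(e_t^+)^{-1}\,f\,e_t^- .$$
This family is scaled from $\Gamma$ with one system of vertical cuts to $\Gamma$ with another. In the charts of the faces $Q$, the limit $T_\infty$ moves each vertical strip by a horizontal translation.

Let $M$ be a common denominator of the areas $|P|$. Let $K$ be $\Gamma$ with vertical cuts at all multiples of $1/M$. By refinement, $T_t$ is scaled from $K$ to itself. The limit $T_\infty$ permutes the $M$ faces of $K$ and respects their charts, so it has finite order. In the disc case $T_t=f$ near $p$, and we take $q$ divisible by $5$. This proves (1).

For (2), write $[T_t]=[e_t^+]^{-1}[f][e_t^-]$. The map $[f]$ is close to $f$. By Lemma \ref{L:robust} and \eqref{E:cost}, the other two factors have norm at most $C$.
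\end{proof}

\section{Proofs}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:limit}}
The bounds on $\Psi_n$ are \eqref{E:Psi}. It remains to show that
$$E(f)=\limsup_{n\to\infty}|\Psi_n(f)-\psi(f)|$$
vanishes for all $f\in G$. By \eqref{E:Psi} and \eqref{E:Lip} the function $E$ is finite, and
$$E(f^k)=|k|E(f),\qquad E(fg)\le E(f)+E(g)+C.$$
So it is enough to prove that $E$ is bounded. We start with the following

\begin{lemma}\label{L:compare}
If $\|Df\|\le L$ and $\lambda(f)<\varepsilon(L)$, then $E(f)\le C$.
\end{lemma}

\begin{proof}
Take $K$, $T_t$ and $q$ from Proposition \ref{P:approx}. Let $M$ be the number of faces, and put $P_t=T_t^q$. For $t\ge t_0$ the map $P_t$ is supported in a forward invariant neighbourhood $N_t=\phi^{t-t_0}(N_{t_0})$ of $K$, whose complement consists of one disc in each face. On this neighbourhood
\begin{equation}\label{E:scale}
P_{t+s}=\phi^sP_t\phi^{-s}.
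\end{equation}
In particular $h(P_t)$ does not depend on $t$. Let $\omega'$ be an area form that equals $\omega$ on $N_t$ and gives the faces the areas $w=(w_1,\dots,w_M)$. By Moser's theorem $\psi(P_t;\omega')$ depends only on $w$ and $t$. Denote it by $\Phi(w,t)$.

\textbf{Claim.} There is $\eta>0$ such that $|\Phi(w,t)-q\psi(f)|\le Cq$ whenever $|w_i-1/M|<\eta$ for all $i$ and $t$ is a large integer.

To prove this, choose bump forms $\beta_i$ of mass one, one in each face, that are permuted by $T_\infty$. Put $\omega_w=\omega+\sum_i(w_i-1/M)\beta_i$. For large $t$ the map $T_t$ carries $\omega_w$ to the form of the same kind with permuted weights. So $[P_t]$ is a product of $q$ maps $[T_t]$. By Proposition \ref{P:approx}(2), each of them is within $\nu$-distance $C$ of $f$. The claim follows.

Fix $n$, and let $B_t\subset X_n$ be the set of configurations with a point in $N_t$. Then $\vol(B_t)\to0$. Let $x\notin B_t$, and let $n_i$ be the number of its points in the $i$-th face. Then $\gamma(P_t^k,x)=h_x^{-1}P_t^kh_x$ lies in $H$. The map $\phi^j$ pulls $\omega$ back to $e^{-j}\omega$, so \eqref{E:hat} and \eqref{E:scale} give
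\begin{equation}\label{E:value}
\frac1k\,\hpsi(\gamma(P_t^k,x))=\lim_j\Phi(w^{(j)},t+j),\qquad w_i^{(j)}=\frac{e^{-j}}M+(1-e^{-j})\frac{n_i}n .
\end{equation}

The numbers \eqref{E:value} are bounded by a constant $c$ that does not depend on $n$, $t$ or $x$. Indeed, mark one point outside $N_{t_0}$ in each face. By \eqref{E:scale} again, each $\Phi(w^{(j)},t+j)$ equals $\psi(P_{t_0};\delta\omega+\sigma)$ for some $\delta>0$ and some $\sigma$ concentrated near these points. By Lemma \ref{L:realize}, $P_{t_0}$ is a product of a fixed number of maps that are autonomous for all such forms.

Let $\pi_n$ be the probability that $|n_i/n-1/M|\ge\eta$ for some $i$. By the law of large numbers, $\pi_n\to0$. Use the claim and \eqref{E:value} outside $B_t$, and Lemma \ref{L:entropy} on $B_t$. For large integers $t$ we obtain
$$|\Psi_n(P_t)-q\psi(f)|\le Cq+\pi_n\big(c+q|\psi(f)|\big)+\vol(B_t)\big(C_nh(P_t)+q|\psi(f)|\big).$$
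On the other hand, $|\Psi_n(P_t)-q\Psi_n(f)|\le Cq$, by \eqref{E:Lip} and Proposition \ref{P:approx}(2) with $\omega'=\omega$. Let first $t\to\infty$ and then $n\to\infty$.
\end{proof}

Now let $f\in G$ be arbitrary, and put $L=2\sup\|Df\|$. By the Bochi--Ma\~n\'e theorem \cite{Bochi}, a $C^1$-generic area-preserving diffeomorphism of a closed surface is Anosov or has $\lambda=0$. The sphere has no Anosov diffeomorphisms. The function $\lambda$ is upper semicontinuous in the $C^1$-topology, and smooth area-preserving maps are $C^1$-dense \cite{Zeh}. So there is a smooth area-preserving $g$, arbitrarily $C^1$-close to $f$, with $\lambda(g)<\varepsilon(L)$.

In the disc case we also need $g\in G$. Changing $f$ beforehand by one autonomous map, we may assume that its rotation angle at $p$ is non-zero. Then $g$ has a fixed point near $p$, and after conjugating by a small rotation we may assume that $g(p)=p$. By cutting off a generating function, make $g$ equal to $f$ near $p$. This change is $C^1$-small and is supported in an arbitrarily small disc. As the disc shrinks, the integral of $\log\|Dg^k\|$ tends to its previous value for each fixed $k$. So we still have $\lambda(g)<\varepsilon(L)$.

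If $g$ is close enough to $f$, then $\|Dg\|\le L$, and $g^{-1}f$ has derivative of norm at most $2$ and satisfies $\lambda(g^{-1}f)<\varepsilon(2)$. Lemma \ref{L:compare} applies to both maps, so
$$E(f)\le E(g)+E(g^{-1}f)+C\le C .$$
Thus $E$ is bounded, and hence zero. \qed

\subsection{Proof of Theorem \ref{T:vanish}}
If $h(f)=0$, then $\Psi_n(f)=0$ for every $n$, so $\psi(f)=0$ by Theorem \ref{T:limit}. \qed

\subsection{Proof of Corollary \ref{C:stable}}
We use the generalized Bavard duality theorem \cite[Section 2.6]{Calegari}. Stable commutator length is a seminorm on the space $B_1$ of real $1$-boundaries of a group. The linear functionals that are bounded for this seminorm are exactly those given by homogeneous quasimorphisms.

Let $A$ be the space of real $1$-chains in $\Ham(S)$ spanned by the autonomous maps. It maps onto the first real homology, so we can choose $a\in A$ homologous to $f$. Suppose that $f-a$ is at positive distance from $A\cap B_1$. By the Hahn--Banach theorem, some homogeneous quasimorphism vanishes on $A\cap B_1$ but not on $f-a$. After subtracting a homomorphism, it vanishes on $A$ but not on $f$. This contradicts Theorem \ref{T:vanish}.

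So for every $\epsilon>0$ there are autonomous maps $a_1,\dots,a_r$ and rational numbers $t_i$ such that the chain $f-\sum t_ia_i$ has stable commutator length less than $\epsilon$. Then, for all large and sufficiently divisible $k$, the map $f^k$ is a product of conjugates of the $r$ autonomous maps $a_i^{kt_i}$ and of at most $\epsilon k$ commutators. The first assertion follows by subadditivity.

For the second, choose an autonomous $s\in\Ham(S')$ that displaces $D^2$. For $a,b\in\Ham(D^2)$ we have $[a,b]=[[a,s],b]$, which is a product of four conjugates of $s^{\pm1}$. \qed

\section{Final remarks}

\begin{enumerate}
\item We have not proved that the autonomous and entropy norms are equivalent. That would amount to a uniform bound on the autonomous norm of entropy-zero maps. Theorem \ref{T:vanish} shows that on the disc and the sphere no homogeneous quasimorphism can obstruct such a bound.

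\item The constants $C_n$ in Theorem \ref{T:limit} are not controlled. We do not know whether every quasimorphism that vanishes on autonomous maps is itself bounded by a multiple of the entropy.

\item Surfaces of positive genus are not covered. After the area is moved to the marked points, the cocycle $\gamma$ may have non-zero flux, so $\psi$ cannot be evaluated on it directly.

\item The Bochi--Ma\~n\'e theorem is not needed for Theorem \ref{T:vanish}. If $h(f)=0$, then \eqref{E:Koz} and Jensen's inequality give $\lambda(f^k)=0$ for all $k$, so Lemma \ref{L:compare} applies directly to every power of $f$.
\end{enumerate}

\end{document}
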